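# Relational Reachability with Alternating Quantifiers: Three Comparisons Are PSPACE-Complete, Four Are EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relational reachability properties compare weighted sums of reachability probabilities in a Markov decision process. Gerlach et al. showed that checking one comparison under existential scheduler quantifiers is PSPACE-hard and in EXPTIME. We determine the complexity when quantifiers may alternate and comparisons may be combined. For conjunctions of inequalities and approximate equalities there is a sharp threshold: the problem is PSPACE-complete for up to three comparisons and EXPTIME-complete from four on. With a fixed number of alternations it is PSPACE-complete for all Boolean combinations, even of polynomial comparisons. Boolean combinations of linear comparisons under arbitrary prefixes are complete for exponential time with polynomially many alternations.

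## 1 Introduction

In a Markov decision process (MDP), a scheduler chooses actions and chance chooses their outcomes. Gerlach, Winkler, Ábrahám, Bonakdarpour and Junges [1] introduced the problem RelReach, which asks for schedulers that satisfy one linear comparison between reachability probabilities. They gave an algorithm that is exponential only in the number of targets, and placed the problem between PSPACE and EXPTIME. Their formulation excludes quantifier alternation, which is needed for questions such as:

> *Can every behavior that is possible from one state be imitated from another?*

This paper removes that restriction and gives matching upper and lower bounds.

*Motivating example.* Let the states $s$ and $s'$ encode two values of a secret, and let $T_1,\dots,T_c$ be observable events. The secret $s$ is deniable up to error $\epsilon$ if
$$\forall\sigma\,\exists\tau.\ \bigwedge_{j=1}^c \Pr\nolimits^\sigma_s(\Diamond T_j)\approx_\epsilon\Pr\nolimits^\tau_{s'}(\Diamond T_j).$$
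Longer prefixes arise when a controller and an adversary take turns fixing the schedulers of independent runs, and the controller must respect $c$ budgets on the expected totals.

*Verifying quantified properties.* We replace each scheduler by a point in a polytope of achievable probability vectors, which can be listed in polynomial space. A conjunction of $c$ comparisons then becomes a game in which two players add up vectors in $\mathbb R^c$. For $c\le3$, Euler's formula keeps the winning regions singly exponential in size.

*Computational complexity.* Our main technical result is that this fails as badly as possible for $c=4$. Four coordinates suffice to store many convex functions of one variable and to compose them, and polynomially many compositions simulate an exponential-time machine. Table 1 gives the resulting classification.

**Table 1.** Complexity over general schedulers (Theorem 2). A comparison is *convex* if its operator is $>$, $\ge$ or $\approx_\epsilon$.

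| Quantifier-free part | Fixed number of blocks | Arbitrary prefix |
|---|---|---|
| conjunction of 1, 2 or 3 convex comparisons | PSPACE-complete | PSPACE-complete |
| conjunction of 4 or more convex comparisons | PSPACE-complete | EXPTIME-complete |
| Boolean combination of comparisons | PSPACE-complete | $\mathrm{AEXP}_{\rm pol}$-complete |

*Summary and contributions.* The PSPACE lower bounds are known [1,3], and RelReach is a special case of the top left entry. We prove the upper bounds in Section 4 and the remaining lower bounds in Section 5. Section 6 discusses earlier work and the origin of the ideas we use.

## 2 Preliminaries

An MDP $\mathcal M$ has finite sets of states $S$ and actions, and rational transition probabilities. A *scheduler* maps finite paths to distributions over enabled actions. It is *memoryless deterministic* (MD) if it always chooses one action, determined by the last state. We write $\Pr^\sigma_s(\Diamond T)$ for the probability of visiting $T$ from $s$ under $\sigma$, and $a\approx_\epsilon b$ for $|a-b|\le\epsilon$.

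*Exponential* means $2^{\mathrm{poly}}$ in the size of the instance. The class $\mathrm{AEXP}_{\rm pol}$ consists of the problems decided by alternating machines in exponential time with polynomially many alternations. Output does not count towards space, so a polynomial-space machine may write an exponentially long list. Fractions need not be reduced. We use the following facts.

- **(F1)** Sums, products, comparisons and determinants of rationals are computable in space polylogarithmic in their total length [8,9]. A chain of polynomially many polynomial-space stages whose intermediate results have exponential length runs in polynomial space, by recomputing bits on demand.
- **(F2)** For one initial state and absorbing targets, some MD scheduler maximizes any given rational linear combination of reachability probabilities [1, Theorem 6(b) and Corollary 1].
- **(F3)** Consider a prenex sentence over the reals with $k$ blocks of $n_1,\dots,n_k$ variables. Let its matrix be a Boolean function of the signs of $N$ integer polynomials of degree at most $d$ and coefficient length at most $\ell$. It can be decided in parallel time $\log\ell\cdot(2^kn_1\cdots n_k\log(Nd))^{O(1)}$, plus the parallel time for the Boolean function [5, Theorem 1.1]. Polynomial parallel time is contained in PSPACE [8].
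- **(F4)** The first-order theory of $(\mathbb R,+,<,0,1)$ is $\mathrm{AEXP}_{\rm pol}$-hard under polynomial-time reductions ([6], with padding).

## 3 Problem Statement

> **Problem QRelReach.** Given an MDP, decide whether
> $$Q_1\sigma_1\cdots Q_n\sigma_n.\ \varphi.$$
> Each $Q_i\in\{\exists,\forall\}$ ranges over all schedulers, and $\varphi$ is a Boolean combination of *comparisons*
> $$\textstyle\sum_i q_i\cdot\Pr^{\sigma_{k_i}}_{s_i}(\Diamond T_i)\ \bowtie\ q$$
> with rational $q_i,q$ and ${\bowtie}\in\{>,\ge,\approx_\epsilon,\not\approx_\epsilon\mid\epsilon\in\mathbb Q_{\ge0}\}$.

A *block* is a maximal run of equal quantifiers. In a *polynomial comparison*, the left side may also contain products of probabilities. RelReach is the case of one existential block and one comparison.

**Example 1.** Let $s$ have two actions, leading to absorbing states $t$ and $t'$. Then $\Pr^\sigma_s(\Diamond\{t\})$ takes all values in $[0,1]$. The comparison $\Pr^\sigma_s(\Diamond\{t\})\approx_\epsilon\Pr^\tau_s(\Diamond\{t\})$ always holds under the prefix $\forall\sigma\exists\tau$. Under $\exists\tau\forall\sigma$ it holds exactly if $\epsilon\ge1/2$.

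## 4 Verifying Quantified Relational Reachability Properties

Fix an instance, and let $T_1,\dots,T_m$ be its targets. The procedure has four steps.

### Step 1: Replace schedulers by vectors

Let $A(s)\subseteq[0,1]^m$ be the set of all vectors $(\Pr^\sigma_s(\Diamond T_i))_{i\le m}$. It is convex, because a scheduler can simulate an initial coin toss between two schedulers. A scheduler also sees the initial state, so its vectors for different initial states can be chosen independently [1, Lemma 1]. After introducing one variable per state-scheduler combination and renumbering, the property becomes
$$Q_1x_1\in A(s_1)\cdots Q_nx_n\in A(s_n).\ \varphi. \tag{1}$$
This creates no new blocks.

### Step 2: Sample directions

Let $Z\subseteq\mathbb Q^d$ be finite, and add the unit vectors to it. Let $K(Z)$ consist of the generalized cross products of $d-1$ vectors of $Z$, with both signs. Their coordinates are $(d-1)\times(d-1)$ minors. Let $U(Z)$ be the set of sums of at most $d$ vectors of $K(Z)$. Then $|U(Z)|\le(|Z|+1)^{O(d^2)}$.

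**Lemma 1.**

(a) For every $w\in\mathbb R^d$ there is $u\in U(Z)$ with $\operatorname{sign}(z\cdot u)=\operatorname{sign}(z\cdot w)$ for all $z\in Z$.

(b) If $\mathcal V\ne\emptyset$ is finite and $\mathcal V-\mathcal V\subseteq Z$, then
$$\operatorname{conv}\mathcal V=\{x\mid u\cdot x\le\max_{v\in\mathcal V}u\cdot v\text{ for all }u\in U(Z)\}.$$

*Proof.* Consider the cone of all $x$ with $\operatorname{sign}(z\cdot x)\in\{0,\operatorname{sign}(z\cdot w)\}$ for every $z\in Z$. It is pointed, since $Z$ contains the unit vectors. Each extreme ray satisfies $d-1$ independent equations $z\cdot x=0$, so it is spanned by a vector of $K(Z)$. By Carathéodory's theorem, $w=\sum_i\lambda_ir_i$ for at most $d$ such vectors $r_i$ and positive $\lambda_i$. Then $u=\sum_ir_i$ proves (a).

For (b), let $x$ satisfy the inequalities, take any $w$, and let $v$ maximize $w$ over $\mathcal V$. Then $v$ also maximizes every $r_i$. Hence $w\cdot x\le w\cdot v$, and so $x\in\operatorname{conv}\mathcal V$. The other inclusion is clear. ∎

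### Step 3: List the achievable vectors

Put $L(s)=\{i\mid s\in T_i\}$. For $L(s)\subseteq I\subseteq\{1,\dots,m\}$, obtain $A(s,I)$ from $A(s)$ by setting the coordinates in $I$ to $1$. Thus $A(s)=A(s,L(s))$. Write $\mathbf 1_I$ for the indicator vector of $I$, and call $t$ an *exit* of $I$ if $L(t)\not\subseteq I$. Given $(s,I)$, let $p^\sigma_t$ be the probability under $\sigma$ that the first exit visited from $s$ is $t$.

**Lemma 2.** Fix $(s,I)$ and a rational $x_t\in A(t,I\cup L(t))$ for each exit $t$. For every MD scheduler $\pi$, the *candidate*
$$c_\pi=\mathbf 1_I+\sum_tp_t^\pi\,(x_t-\mathbf 1_I)$$
lies in $A(s,I)$. If every $x_t$ maximizes $w\in\mathbb Q^m$ over its set, then some candidate maximizes $w$ over $A(s,I)$.

*Proof.* To achieve $c_\pi$, follow $\pi$ up to the first exit $t$ and then switch to a scheduler for $x_t$. Now let $x\in A(s,I)$ be achieved by an arbitrary $\sigma$. Conditioning on the path up to the first exit gives
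$$w\cdot x\le w\cdot\mathbf 1_I+\sum_tp^\sigma_t\,w\cdot(x_t-\mathbf 1_I).$$
Make the exits absorbing. By (F2), an MD scheduler maximizes the right side. ∎

**Lemma 3.** For each $s$, an exponentially long list $\mathcal V$ with $A(s)=\operatorname{conv}\mathcal V$ is computable in polynomial space. So is an exponentially long system of linear inequalities defining $A(s)$.

*Proof.* A *table of level $j$* assigns a rational point of $A(s,I)$ to every pair $(s,I)$ with $L(s)\subseteq I$ and $|I|\ge j$. We construct lists $\mathcal T_m,\dots,\mathcal T_0$ of tables with the following property: for every $w\in\mathbb Q^m$, some table in $\mathcal T_j$ maximizes $w$ in all its entries. The list $\mathcal T_m$ has one table, whose entries are the all-ones vector.

Take $\tau\in\mathcal T_{j+1}$. Its entries determine the candidates of every pair $(s,I)$ with $|I|=j$. Let $Z_\tau$ contain all differences of these candidates. For each $u\in U(Z_\tau)$, extend $\tau$ by choosing a $u$-maximal candidate for every such pair, and put the result in $\mathcal T_j$. To see that the property is preserved, choose $\tau$ for $w$ by induction, choose $u$ by Lemma 1(a), and apply Lemma 2.

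There are exponentially many triples $(s,I,\pi)$. Hence $|U(Z_\tau)|$ has an exponential bound that does not depend on $\tau$ or $j$, and $|\mathcal T_0|$ is at most the $m$-th power of that bound. The numbers $p_t^\pi$ are computable in polynomial time, so each level multiplies the length of the entries by at most a polynomial. All lists therefore have exponential length. Each level is computed by loops over polynomially long indices together with arithmetic, so (F1) applies.

Let $\mathcal V$ collect the entries for $(s,L(s))$ in $\mathcal T_0$. Convexity gives $\operatorname{conv}\mathcal V\subseteq A(s)$. Every rational inequality valid on $\mathcal V$ is valid on $A(s)$, which gives the other inclusion. Lemma 1(b) supplies the inequalities. ∎

### Step 4: Evaluate the prefix

Suppose that $\varphi$ is a conjunction of $c$ convex comparisons. Let $P_i=\operatorname{conv}\mathcal V_i\subseteq\mathbb R^c$ be the set of possible contributions of $x_i$ to the $c$ left sides. It is a linear image of $A(s_i)$, so Lemma 3 provides $\mathcal V_i$. Then (1) reads
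$$Q_1y_1\in P_1\cdots Q_ny_n\in P_n.\ \ y_1+\dots+y_n\in W, \tag{2}$$
where $W$ is a product of intervals. Define the *winning regions*
$$W_n=W,\qquad W_{i-1}=\{y\mid Q_iy_i\in P_i.\ y+y_i\in W_i\}.$$
They are convex, and (2) holds exactly if $0\in W_0$.

**Theorem 1 (Upper bounds).** QRelReach is

(a) in EXPTIME for conjunctions of convex comparisons;

(b) in PSPACE for conjunctions of at most three convex comparisons;

(c) in PSPACE for every fixed number of blocks, even with polynomial comparisons;

(d) in $\mathrm{AEXP}_{\rm pol}$ in general.

*Proof.* (a) Since $W_i$ is convex, $\forall y_i\in P_i$ can be replaced by a conjunction over $\mathcal V_i$. Expand these conjunctions into a tree. At each existential node, introduce variables for a convex combination of $\mathcal V_i$. This gives an exponentially large system of linear inequalities. Decide it by linear programming, maximizing a common slack of at most $1$ in the strict inequalities.

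(b) We may assume $c=3$. If the optimal slack in (a) is positive, it is at least $2^{-N}$ for an exponential $N$ known in advance. Tighten the strict bounds of $W$ by $2^{-N}$, and intersect $W$ with a box containing all possible sums. The truth of (2) is unchanged, and every $W_i$ is now a polytope. We compute their vertex lists, rejecting if one is empty. Let $W_i$ have $v$ vertices.

- If $Q_i=\exists$, then $W_{i-1}=W_i+(-P_i)$ has at most $v|\mathcal V_i|$ vertices. List all differences and remove duplicates. Then discard each point that lies in the convex hull of at most four others.
- If $Q_i=\forall$, then $W_{i-1}$ is obtained from any inequality description of $W_i$ by replacing $u\cdot y\le b$ with $u\cdot y\le b-\max_{P_i}u$. By Euler's formula, $W_i$ has a description with at most $2v+6$ inequalities, and a polytope in $\mathbb R^3$ with $f$ inequalities has at most $2f$ vertices. Both bounds include the lower-dimensional cases. So $W_{i-1}$ has at most $16v$ vertices. To find them, use the description from Lemma 1(b), solve all independent triples of equations, and keep the distinct feasible solutions.

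Every list thus has at most $8\cdot16^n\prod_i|\mathcal V_i|$ points. Each new coordinate arises from a constant number of earlier numbers by a constant number of operations, so lengths grow by a factor $2^{O(n)}$ overall. By (F1), polynomial space suffices to compute $W_0$ and to test $0\in W_0$.

(c) Move the inequalities of Lemma 3 into the matrix of (1) as guards, and clear denominators. The resulting sentence has polynomially many variables and polynomial degree. The number and length of its polynomials are exponential, and its Boolean function has polynomial depth. Apply (F3) and (F1).

(d) Form the same sentence, which is now linear. We follow Ferrante and Rackoff [7]. Eliminate the variables from the inside out. At each variable, keep the affine forms not containing it and add the forms obtained by eliminating it from two others. The signs of the new forms determine the order of the roots of the old ones, and hence the truth of the quantified subformula. Each elimination at most doubles the coefficient length, up to one bit.

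For each variable it therefore suffices to try $0$, the roots, the midpoints of two roots, and the roots $\pm1$. By induction along the prefix, these rationals have exponential length. An alternating machine guesses them and evaluates the matrix. ∎

**Remark 1.** For one comparison, the $P_i$ are intervals whose endpoints the algorithm of [1] computes, and the $W_i$ are intervals obtained by adding endpoints. The operator $\not\approx_\epsilon$ is handled by negation. Thus the fixed-parameter tractability and the polynomial-time cases in [1, Theorems 1 and 3] extend to every prefix.

## 5 Complexity of Quantified Relational Reachability

**Theorem 2.** QRelReach has the following complexity.

(a) For conjunctions of at most three convex comparisons, it is PSPACE-complete.

(b) For conjunctions of $c$ convex comparisons, with $c\ge4$ fixed or part of the input, it is EXPTIME-complete. Hardness holds for four comparisons with operator $\ge$, on MDPs in which all states but one are absorbing.

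(c) For every fixed number of blocks, it is PSPACE-complete, with linear or polynomial comparisons.

(d) In general, it is $\mathrm{AEXP}_{\rm pol}$-complete. Hardness holds on the MDP of Example 1.

Membership is Theorem 1, and hardness in (a) and (c) is [1, Theorem 2]. We prove hardness in (b) and (d) in turn.

### 5.1 Four Comparisons

We first simulate a Turing machine by a circuit whose nodes are convex functions of one variable. We then evaluate this circuit by a game of the form (2) in $\mathbb R^4$. One coordinate holds the argument of a function, one holds its value, and two serve as its address.

#### Step 1: Compute with convex functions

For convex functions $\alpha,\beta,\psi,\chi$ on $[-1,1]$, define the *gate*
$$\Gamma(\alpha,\beta,\psi,\chi)(x)=\min_{|y|\le1}\max\{\alpha(y)+\psi(x),\ \beta(y)+\chi(x)\}.$$
The result is convex, since it is a partial minimum of a jointly convex function. Its Lipschitz constant is at most the larger of those of $\psi$ and $\chi$.

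A *circuit* is a sequence of nodes. Each node is one of the following:

- an *input*, given as a maximum of rational affine functions;
- a positive rational multiple of an earlier node;
- a gate applied to four earlier nodes.

**Lemma 4.** Given a circuit computing $F$ and rationals $x_0\in[-1,1]$ and $\theta$, it is EXPTIME-hard to decide whether $F(x_0)\le\theta$.

*Proof.* Let $\mathrm{id}$ be the identity function.

*Arithmetic.* We have $\Gamma(0,0,\psi,\chi)=\max(\psi,\chi)$. For $s\in[0,1]$ and $|\psi-\chi|\le K$,
$$\Gamma\big(K(1-s)\,\mathrm{id},\,-Ks\,\mathrm{id},\,\psi,\,\chi\big)=s\psi+(1-s)\chi. \tag{3}$$
Indeed, the right side is a weighted average of the two terms in the maximum, and these terms agree at $y=(\chi(x)-\psi(x))/K$. All operands below are bounded by a constant, so one constant $K$ serves throughout. Taking $s=1/2$ gives sums.

Call $s\in[0,1]$ *available* if $s\,\mathrm{id}$ and $-s\,\mathrm{id}$ are nodes. Then (3) with $\chi=0$ multiplies any node by $s$. In particular, it produces the constant functions $\pm s$ and makes products of available numbers available. Such numbers may have exponential length.

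*A parabola on a fine grid.* Let $1/h$ be an even integer, and write $d=\operatorname{dist}(x,h\mathbb Z)$. The chord and tangent approximations of $x^2$ are the convex functions
$$\overline P_h(x)=x^2+d(h-d),\qquad \underline P_h(x)=x^2-d^2.$$
For $h=1/2$ they are inputs. Let $\phi$ be either of them, and put $y_0=d/h\in[0,1/2]$. Then $\overline P_h(x)-\underline P_h(x)=h^2y_0$, and $\phi$ has a subgradient in $[0,1]$ at $y_0$. Therefore
$$\begin{aligned}\Gamma\big(h^2\phi,\,h^2(\phi-\mathrm{id}),\,\underline P_h,\,\overline P_h\big)(x)&=\underline P_h(x)+h^2\min_y\big[\phi(y)+\max(0,y_0-y)\big]\\&=x^2+h^2\big(\phi(y_0)-y_0^2\big).\end{aligned}$$
Since $h\operatorname{dist}(y_0,h\mathbb Z)=\operatorname{dist}(x,h^2\mathbb Z)$, this equals $\overline P_{h^2}(x)$ for $\phi=\overline P_h$ and $\underline P_{h^2}(x)$ for $\phi=\underline P_h$. So for $\delta=2^{-2^j}$, a circuit of size $O(j)$ makes $\delta$ available and computes $P:=\overline P_\delta$. At a point $x\in\delta\mathbb Z$, the function $P$ has value $x^2$ and subgradient $2x$.

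*A machine as a map of the interval.* Fix a deterministic one-tape machine that decides an EXPTIME-complete language in exponential time and never moves left of its starting cell. Write its configurations with digits $0,\dots,D$, where $0$ is the blank and $D$ marks acceptance. Let $e(a,b,c)$ be the local rule giving the next content of the middle cell. We let $e=D$ whenever an argument is $D$, and we let rejecting configurations repeat forever.

Given an input word, choose an exponential $H=2^k$ that exceeds the running time plus the input length by at least $4$. Let $a_1\cdots a_H$ consist of two blanks, the initial configuration, and further blanks. Continue the sequence by
$$a_{t+H}=e(a_t,a_{t+1},a_{t+2}).$$
Cut it into rows of length $H-1$, starting at $a_2$. Until acceptance, these rows are the successive configurations, with a blank at each end. If the machine rejects, $D$ never occurs. If it accepts, $D$ occurs at some position $t\le H^2$, and then at all positions in $[t+j(H-2),\,t+jH]$ for every $j\ge0$. These intervals cover all positions from $2H^2$ on. Hence the machine accepts exactly if $a_{H^3+1}=D$.

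Fix a constant $B=2^{2^b}>2D$ and put $\delta=B^{-H}$. Let $\mathcal X\subseteq\delta\mathbb Z\cap[0,1/2]$ be the set of numbers $x=\sum_{j=1}^Hz_jB^{-j}$ with digits $z_j\in\{0,\dots,D\}$. Define $f\colon\mathcal X\to\mathcal X$ by
$$f(x)=Bx-z_1+\delta\,e(z_1,z_2,z_3).$$
The number $x_0$ with digits $a_1,\dots,a_H$ has polynomial length, because the trailing digits are zero. The machine accepts exactly if $f^{H^3}(x_0)\ge D/B$.

*Representing maps.* Put $u_+(y)=y$, $u_-(y)=-y$ and $u_0(y)=-y^2$. A map $g\colon\mathcal X\to\mathcal X$ is *represented* by an available $\lambda>0$ and three $2$-Lipschitz nodes $G_+,G_-,G_0$ if
$$G_\iota(x)=x^2+\lambda\,u_\iota(g(x))\qquad(x\in\mathcal X,\ \iota\in\{+,-,0\}).$$

We first represent $f$. Put $\gamma=B^{-3}/2$. The points of $\mathcal X$ with three given leading digits lie in an interval $[l,r]\subseteq[0,1/2]$, where $r=l+\gamma$ and $l,r\in\delta\mathbb Z$. There are constantly many such intervals, at distance at least $\gamma$ from each other. For each of them, one gate computes the $1$-Lipschitz function
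$$J_l(x)=\min_y\max\{P(y)+2l(x-y),\ P(y)+2r(x-y)\}.$$
On $\mathcal X\cap[l,r]$ we have $J_l(x)=x^2$, because $2x\in[2l,2r]$ is a subgradient of $P$ at $x$. On the rest of $\mathcal X$, choosing $y=l$ or $y=r$ gives $J_l(x)\le x^2-\gamma^2$.

On $\mathcal X\cap[l,r]$ we can write $u_\iota(f(x))=ax^2+b_lx+c_l$. Here $a\in\{0,-B^2\}$ depends only on $\iota$, and $b_l,c_l$ are fixed integer polynomials in $\delta$. The function
$$G_\iota(x)=\max_l\big[(1+\lambda a)J_l(x)+\lambda(b_lx+c_l)\big]$$
is therefore computed by a constant number of further nodes. For a sufficiently small constant $\lambda>0$ it is $2$-Lipschitz, and on $\mathcal X$ the maximum is attained by the interval containing $x$. This represents $f$.

*Doubling.* Given a representation of $g$, use one gate to compute
$$K_\iota(x)=\min_y\max\Big\{\lambda\big(\tfrac12G_\iota(y)-y\big)+G_+(x),\ \ \lambda\big(\tfrac12G_\iota(y)+y\big)+G_-(x)\Big\}.$$
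Since $G_\iota/2$ is $1$-Lipschitz, for $x\in\mathcal X$ we get
$$\begin{aligned}K_\iota(x)&=x^2+\lambda\min_y\big[\tfrac12G_\iota(y)+|y-g(x)|\big]\\&=x^2+\tfrac\lambda2g(x)^2+\tfrac{\lambda^2}2u_\iota(g(g(x))).\end{aligned}$$
Adding $G_0/2$ cancels the middle term. So the $2$-Lipschitz nodes $(2K_\iota+G_0)/3$ and the number $\lambda^2/3$ represent $g\circ g$.

After $3k$ doublings we have a representation of $f^{H^3}$. Put $F=G_-+\lambda D/B$. The machine accepts exactly if $F(x_0)\le x_0^2$. ∎

*Normalization.* Call a circuit *normalized* if its inputs are maxima of affine functions with slopes in $[-1,1]$, these inputs are bounded by $1$ on $[-1,1]$, and every other node has the form $\frac14\Gamma(\cdot,\cdot,\cdot,\cdot)$. The defining formulas extend all its nodes to $x\in\mathbb R$. They remain convex, $1$-Lipschitz, and bounded by $1$ on $[-1,1]$.

Lemma 4 holds for normalized circuits too. To see this, simulate each node $F$ by a node $\varepsilon F$ with a known rational $\varepsilon>0$. Inputs are scaled down, and taking a multiple changes only $\varepsilon$. For a gate with operands $\varepsilon_iF_i$, put $\varepsilon=\min_i\varepsilon_i$. Identity (3) with $K=1$, $s=\varepsilon/\varepsilon_i$ and $\chi=0$ gives the nodes $\frac\varepsilon4F_i$. One more gate gives $\frac\varepsilon{16}\Gamma(F_1,\dots,F_4)$. All factors have polynomial length. Finally, scale $\theta$ accordingly.

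#### Step 2: Express moves as operations on functions

Write points of $\mathbb R^3$ as $\xi=(p,w)$ with $w=(q,r)$. For a convex $\Phi\colon\mathbb R^3\to\mathbb R$ and a polytope $X\subseteq\mathbb R^3\times\mathbb R$, define two *moves*:
$$\Phi_X(\xi)=\min_{(\eta,t)\in X}\big[\Phi(\xi+\eta)+t\big],\qquad\Phi^X(\xi)=\max_{(\eta,t)\in X}\big[\Phi(\xi+\eta)+t\big].$$
Both results are convex. We start from
$$\Phi_0(\xi)=\Lambda\max\{p,\ q,\ r,\ -p-q-r\}\ \ge\ \tfrac\Lambda3\|\xi\|_\infty,$$
where $\Lambda>0$ is chosen later.

Suppose that $\Phi$ arises from $\Phi_0$ by a sequence of moves. Then $\Phi(\xi)+t\le0$ is a statement of the form (2). The moves appear in reverse order, with $\exists$ for a minimum and $\forall$ for a maximum. The final condition says that $(\xi,t)$ plus the chosen vectors is a point $(\xi',t')$ with $\Phi_0(\xi')+t'\le0$. This is a conjunction of **four** inequalities.

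Such a statement is an instance of QRelReach. Take a state $s$ with actions leading to distinct absorbing states $t_1,\dots,t_K$. As $\sigma$ varies, $\sum_j\Pr^\sigma_s(\Diamond\{t_j\})z_j$ ranges over exactly $\operatorname{conv}\{z_1,\dots,z_K\}$. Use one scheduler per move, repeating points so that all lists have length $K$.

It remains to evaluate a normalized circuit by polynomially many moves. The next lemma lets the universal player select the set from which the existential player chooses, at no cost in dimension.

**Lemma 5.** Given polytopes $X_1,\dots,X_k\subseteq\mathbb R^4$ as lists of points, one can compute in polynomial time polytopes $X,Y$ with $(\Phi_X)^Y=\max_j\Phi_{X_j}$ for every convex $\Phi$.

*Proof.* We first show $(\Psi_Z)^{-Z}=\Psi$ for convex $\Psi$ and a polytope $Z$. For $(\eta,t)\in Z$ we have $\Psi_Z(\xi-\eta)-t\le\Psi(\xi)$. Equality holds if $(\eta,t)$ minimizes $g\cdot\eta+t$ over $Z$, where $g$ is a subgradient of $\Psi$ at $\xi$.

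Now put $X=\sum_iX_i$, $Z_j=\sum_{i\ne j}X_i$ and $Y=\operatorname{conv}\bigcup_j(-Z_j)$. By convexity and the identity just shown,
$$(\Phi_X)^Y=\max_j\big((\Phi_{X_j})_{Z_j}\big)^{-Z_j}=\max_j\Phi_{X_j}.$$
To list a Minkowski sum, apply Lemma 1(a) to all differences of points within the summands. For each of the polynomially many directions $u$, add up one $u$-maximal point from each summand. ∎

#### Step 3: Store functions at addresses

Put $\Omega_R=[-R,R]^3$. We say that $\Phi$ *offers* a function $A$ on $\Omega_R$ if we know a polytope $X$ with $\Phi_X=A$ on $\Omega_R$. We store two kinds of functions.

- A *piece at address* $v\in\mathbb Z^2$ is $(F@v)(p,w)=F(p)+v\cdot w$, where $F$ is convex and $|F(p)|\le2(1+|p|)$.
- An *edge piece* of the square $c+[-1,1]^2$ is $\Pi(q)+r+c\cdot w$, where $\Pi$ is convex and $|\Pi(q)|\le1+|q|$. It is bounded above by the maximum of the two pieces $1@(c+(\pm1,1))$ at the upper corners.

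A *cell* is a segment with integer endpoints and integer midpoint, or a square $c+[-1,1]^2$ with $c\in\mathbb Z^2$. The next lemma combines the pieces in one cell without losing any stored piece.

**Lemma 6.** There is a polynomial $\kappa=\kappa(\mu)$ such that the following holds for all integers $\mu,R\ge1$. Let $\Phi$ offer pieces $F_v@v$ on $\Omega_{\kappa R}$, for $v$ in a finite set $\mathcal L$. Let $C$ be a cell such that $C\cap\mathcal L$ is a nonempty set of vertices of $C$, and let all coordinates in $\mathcal L\cup C$ be bounded by $\mu$. If $C$ is a square whose upper corners are not in $\mathcal L$, then $\Phi$ may also offer an edge piece of $C$.

Let $A_C$ be the maximum of the pieces in $C$, including the edge piece if present. Then two moves, computable in polynomial time, give a function $\Phi'$ that equals $A_C$ on $\Omega_{12R}$ and offers every $F_v@v$ on $\Omega_R$.

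*Proof.* Let $c$ be the center of $C$ and $\rho$ the distance from $c$ to its vertices. Write $C=\{v\mid\ell_1(v),\dots,\ell_4(v)\le0\}$ with integer affine forms of size polynomial in $\mu$. Put
$$h(v)=\|v-c\|_2^2-\rho^2+(\rho^2+1)\max\{0,\ell_1(v),\dots,\ell_4(v)\}.$$
Then $h=0$ at the vertices of $C$, and $h\ge1$ at integer points outside $C$. Moreover, $h-\|\cdot\|_2^2$ is convex. So each $v\in\mathcal L$ has an integer subgradient $\omega_v$, of norm polynomial in $\mu$, with
$$h(v')\ge h(v)+\omega_v\cdot(v'-v)+1\qquad\text{for all integer }v'\ne v. \tag{4}$$

Put $M=100\mu R$. Apply Lemma 5 to the offering polytopes, translated in the last coordinate. This gives $\Phi'$ which, on $\Omega_{\kappa R}$, is the maximum of the functions $F_v@v-Mh(v)$ and the edge piece, if present. On $\Omega_{12R}$, all pieces, including the edge piece, have absolute value at most $M/2$. Hence $\Phi'=A_C$ there.

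Fix $v\in\mathcal L$ and $(p,w)\in\Omega_R$. For a suitable polynomial $\kappa$, the point $(p,w+M\omega_v)$ lies in $\Omega_{\kappa R}$. At this point, the term for $v'$ equals
$$(F_{v'}@v')(p,w)+M\big(v'\cdot\omega_v-h(v')\big).$$
By (4), the second summand is larger for $v$ than for any other $v'$, by at least $M$. So the term for $v$ attains the maximum. It also dominates the edge piece, which we bound by the two pieces at the upper corners, where $h=0$. Therefore
$$\Phi'(p,w+M\omega_v)=(F_v@v)(p,w)+M\big(v\cdot\omega_v-h(v)\big).$$
A polytope consisting of one point now offers $F_v@v$. ∎

We extract new pieces from $A_C$ in three ways. Each is a minimization over shifts $\eta$ of $p$, or over shifts $\eta$ of $w$ with a linear cost. For $\xi\in\Omega_R$, the minimum will be attained with $\xi+\eta\in\Omega_{10R}$. Restricting to $\|\eta\|_\infty\le11R$ then gives a polytope and uses $\Phi'$ only on $\Omega_{12R}$. Hence $\Phi'$ offers the result on $\Omega_R$.

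**Copy.** Let $C$ be a segment with pieces $F@(v-d)$ and $E@(v+d)$. Then
$$A_C=v\cdot w+\max\{F(p)-d\cdot w,\ E(p)+d\cdot w\}.$$
Minimizing $A_C(p,w+\eta)-v\cdot\eta$ gives $\frac{F+E}2@v$. The minimum is attained at $w+\eta=\frac{F(p)-E(p)}{2\|d\|_2^2}\,d$.

**Upper edge.** Let $C$ be the segment with pieces $\alpha@(c+(-1,1))$ and $\beta@(c+(1,1))$. Assume that $\alpha$ and $\beta$ are bounded by $1$ on $[-1,1]$ and do not decrease as $p$ moves away from this interval. Minimizing $A_C$ over $p$ gives the edge piece with
$$\Pi(q)=\min_{|y|\le1}\max\{\alpha(y)-q,\ \beta(y)+q\}.$$

**Square.** Let $C=c+[-1,1]^2$ carry this edge piece and the pieces $\psi@(c+(1,-1))$ and $\chi@(c+(-1,-1))$. Then
$$A_C=c\cdot w+\max\big\{r+\Pi(q),\ -r+\max\{\psi(p)+q,\ \chi(p)-q\}\big\}.$$
Minimize $A_C(p,w+\eta)-c\cdot\eta$ over $\eta$. Balancing the two terms by the choice of $r$ leaves half of
$$\min_{q}\,\min_{|y|\le1}\Big[\max\{\alpha(y)-q,\ \beta(y)+q\}+\max\{\psi(p)+q,\ \chi(p)-q\}\Big].$$
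The bracket is at least $\max\{\alpha(y)+\psi(p),\ \beta(y)+\chi(p)\}$, with equality at $q=(\alpha(y)-\beta(y))/2$. The result is therefore $\frac12\Gamma(\alpha,\beta,\psi,\chi)@c$. The minimizer has $|q|\le1$ and $|r|\le10R$.

#### Step 4: Lay out the circuit

*Proof of hardness in Theorem 2(b).* Take a normalized circuit with nodes $1,\dots,N$, inputs first. Put $Z=100N$, and give node $i$ the address $c_i=(10i,Z^i)$.

Assign the four operands of a gate $i$ to the corners $c_i+o$, with $o\in\{\pm1\}^2$, as in Step 3. For the operand $a<i$ at corner $o$, place a *helper* piece at the address $2(c_i+o)-c_a$. Its function is $2\max(0,|p|-1)$ for an upper corner and $0$ for a lower corner. Let $\mu$ bound the coordinates of all addresses, and put $\Lambda=6(1+\mu)$.

The function $\Phi_0$ offers every input piece and every helper piece $A$ on any cube $\Omega_R$. Indeed, $A$ is $(\Lambda/3)$-Lipschitz for the maximum norm, so
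$$\min_{\zeta\in\Omega_R}\big[\Phi_0(\xi-\zeta)+A(\zeta)\big]=A(\xi)\qquad(\xi\in\Omega_R).$$
This is a move with the polytope $\{(-\zeta,t)\mid\zeta\in\Omega_R,\ A(\zeta)\le t\le\max_{\Omega_R}A\}$.

Process the gates in order, applying Lemma 6 six times per gate.

1. Copy each operand to its corner, using the segment from $c_a$ to the helper. Keep the operand and drop the helper. On $[-1,1]$, the copy is half of the operand. The upper copies do not decrease away from this interval, because the operands are $1$-Lipschitz.
2. Replace the two upper copies by their edge piece.
3. Replace the edge piece and the two lower copies by the result of the square operation.

The last step stores exactly $\frac14\Gamma$ of the four operands at $c_i$.

We check that no other address lies in a cell we use. While gate $i$ is processed, the occupied addresses are among the earlier centers, the corners of gate $i$, and the helpers of gates $i$ and later. Comparing second coordinates shows that the square of gate $i$ contains no earlier center and no helper. It also shows that helpers of later gates lie above every segment used for gate $i$.

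Now consider the line through $c_a$, the corner $c_i+o$ and its helper. Its direction $(d_1,d_2)=c_i+o-c_a$ satisfies
$$9\le d_1\le11N,\qquad d_2\ge(Z-2)Z^{i-1}.$$
Every nonzero integer vector parallel to it thus has second coordinate of absolute value greater than $2Z^{i-1}$. Each remaining address differs from one of the three points on the line by a vector of the form
$$c_b-c_a,\qquad o'-o,\qquad\text{or}\qquad2(o'-o)+c_a-c_{a'},$$
with $b\ne a$ and $o'\ne o$. These vectors are nonzero; for the third, note that the first coordinates of distinct centers differ by at least $10$. Their second coordinates have absolute value at most $2Z^{i-1}$. So none of these addresses lies on the line. The same comparisons show that all addresses are distinct.

Start with radius $\kappa^{6N}$ and divide it by $\kappa$ at each application of Lemma 6. All numbers have polynomial length. The final function offers the output piece $F@c$ on $\Omega_1$, say by the polytope $X$. Then $F(x_0)\le\theta$ is equivalent to $\Phi_X(x_0,0,0)-\theta\le0$. By Step 2, this is an instance of QRelReach with four inequalities, and Lemma 4 gives EXPTIME-hardness. For $c>4$, repeat a comparison. ∎

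### 5.2 Boolean Combinations

*Proof of hardness in Theorem 2(d).* In the MDP of Example 1, the term $2\Pr^\sigma_s(\Diamond\{t\})-1$ ranges over $[-1,1]$. By (F4), it suffices to confine the variables of a sentence $Q_1x_1\cdots Q_nx_n.\,\varphi$ of real addition to this interval.

Replace the constant $1$ by a parameter $b_0>0$. This preserves truth and makes all atoms homogeneous. By quantifier elimination, the subformula following $Q_ix_i$ is a Boolean combination of homogeneous linear inequalities. So there is a constant $K\ge1$, depending on the sentence, with the following property. If $b_0,|x_1|,\dots,|x_{i-1}|\le b$, then all roots of these inequalities in $x_i$ have absolute value less than $Kb$. Consequently, if $b_i\ge Kb_{i-1}$ for all $i$, restricting each $x_i$ to $[-b_i,b_i]$ preserves truth.

Put $b_n=1$, and precede the restricted sentence by
$$\exists\epsilon_{n-1}\in(0,1]\ \forall b_{n-1}\in(0,\epsilon_{n-1})\ \cdots\ \exists\epsilon_0\in(0,1]\ \forall b_0\in(0,\epsilon_0).$$
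Either player can enforce all the inequalities $b_i\ge Kb_{i-1}$. The new sentence is therefore equivalent to the original one, and the reduction need not compute $K$. Moving the range restrictions into the matrix leaves every variable ranging over $[-1,1]$. ∎

## 6 Related Work

*Relational and multi-objective properties.* The closest work is [1] and its extension [2], which adds Büchi objectives and conjunctions. The latter lists existential relational reachability, with one or several comparisons, as PSPACE-hard and in EXPTIME. Multiple reachability with arbitrary targets has an exponential-time algorithm by Etessami et al. [4] and is PSPACE-hard by Randour et al. [3]. All these problems have one quantifier block and fall under Theorem 2(c). Lemma 2 uses the layers of the goal unfolding of [1], and the recursion over visited targets resembles the almost-sure algorithm in [3]. Enumerating sign patterns one level at a time, as in Lemma 3, is a technique from real complexity theory [11,12].

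*Probabilistic hyperlogics.* HyperPCTL [20] and PHL [21] allow alternating scheduler quantifiers, but their model-checking problems are undecidable. Our properties evaluate each probability on a single run, which is what permits Step 1 of Section 4.

*Convex computation.* Sentence (2) is related to quantified linear programs [19] and Minkowski games [22]. The feature that matters here is its fixed dimension. Balaji et al. [10] proved that comparing two outputs of an exponentially iterated $(\max,+)$ program is EXPTIME-complete, using offsets to remove subtraction. Lemma 4 also uses an offset, but keeps it equal to $x^2$ and works with one variable. Other ingredients have the following origins:

- Composing differences of convex functions goes back to Hartman [13].
- Encoding tapes by digits with gaps is due to Siegelmann and Sontag [15].
- The parabola construction is a doubling version of Yarotsky's [14].
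- The gate $\Gamma$ was suggested by deformed products of polytopes [16].
- Lemma 5 rests on Rådström's cancellation law [17] and on the polynomial size of Minkowski sums in fixed dimension [18].

Theorem 2(d) transfers the bounds of Berman [6] and of Ferrante and Rackoff [7] to MDPs by means of Lemma 3.

## 7 Conclusion

Relational reachability stays in polynomial space if the number of quantifier blocks is fixed, or if the property is a conjunction of at most three convex comparisons. Unless PSPACE equals EXPTIME, the number three is optimal, even for absorbing targets.

Two refinements remain open. We have not determined how many comparisons a Boolean combination needs in order to be $\mathrm{AEXP}_{\rm pol}$-hard. We also have no tight bound for polynomial comparisons under arbitrary prefixes.
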